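\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title[Reductions over finite residue fields]{Reductions of integrally closed ideals\\ over finite residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Heinzer and Shannon: in a 2-dimensional, regular, local ring every integrally closed ideal has a 2-generated reduction. For an arbitrary noetherian local ring with finite residue field, the integrally closed ideals of finite colength have reductions with a bounded number of generators iff the dimension is at most 2.
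\end{abstract}

\maketitle

Let $(R,m)$ be a noetherian, local ring of dimension $d$ and $I$ an $m$-primary ideal. An ideal $J\subset I$ is a {\it reduction} of $I$ if $JI^n=I^{n+1}$ for some $n$. By a theorem of Northcott and Rees \cite{NR54}, if the residue field is infinite then $d$ general elements of $I$ generate a reduction. The local rings of arithmetic schemes at closed points have finite residue fields, and there the theorem fails. To measure the failure, set
$$
\nu(I):=\min\{s: I \mbox{ has a reduction generated by $s$ elements}\}.
$$
Fouli and Olberding \cite{FO18} computed the maximum of $\nu(I)$ for $d=1$. They also proved that $\nu(I)$ is unbounded whenever $d\geq 2$ and the residue field is finite.

Integrally closed ideals have more elements to choose from. Abhyankar found 2-generated reductions for certain such ideals in 2-dimensional, regular, local rings; see \cite[Exmp.5.4]{HS15}. Heinzer and Shannon asked whether this is always possible \cite[Question 5.6]{HS15}. The question is raised again in \cite[Sec.3]{FO18}, and I am not aware of later work on it. The answer is yes.

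\begin{thm}\label{reg.thm}
Let $R$ be a 2-dimensional, regular, local ring with arbitrary residue field. Then every integrally closed ideal of $R$ has a reduction generated by 2 elements.
\end{thm}

As a consequence, the dicritical divisors of a rational function can be prescribed together with their degrees (\ref{dicrit.cor}). Abhyankar and Heinzer proved this for infinite residue fields \cite{AH11}, and for all residue fields without control of the degrees \cite{AH12}.

For singular rings the relevant number is
$$
\nu(R):=\sup\{\nu(I): I \mbox{ is $m$-primary and integrally closed}\}.
$$
On a normal surface it is bounded in terms of the geometric genus $p_g$, the length of $H^1(Y,\oo_Y)$ for a resolution $Y\to\spec\hat R$.

\begin{thm}\label{pg.thm}
Let $R$ be a 2-dimensional, noetherian, local ring with residue field $\ff_q$ whose completion is normal.
\begin{enumerate}
\item If $p_g\leq q-2$ then $\nu(R)=2$. In particular, this holds for every rational singularity.
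\item If $s\geq 2$ and $q^{s-3}>(s-1)p_g$ then $\nu(R)\leq s$.
\item For every $q$ and $n\geq 3$ there is such a ring with
$$
\nu(R)\geq n\qtq{and} p_g=\tfrac12(n-2)(q+q^2+\cdots+q^{n-1}).
$$
\end{enumerate}
\end{thm}

Thus, for fixed $q$, the largest value of $\nu(R)$ among singularities with $p_g\leq g$ is
$\log_q g+O(\log\log g)$.

On a non-normal surface the conductor adds a correction term, which does not depend on the ideal. In higher dimensions there is no bound, not even for $\ff_q[[x,y,z]]$.

\begin{thm}\label{dim.thm}
Let $R$ be a noetherian, local ring with finite residue field. Then $\nu(R)$ is finite iff $\dim R\leq 2$.
\end{thm}

Finally, Theorem~\ref{reg.thm} extends to modules; the definitions are recalled in (\ref{mod.defn}). For infinite residue fields this is due to Rees \cite{Ree87}.

\begin{thm}\label{mod.thm}
Let $R$ be a 2-dimensional, normal, local ring with a rational singularity and finite residue field. Then every integrally closed, torsion free, finite $R$-module of rank $r$ has a reduction generated by $r+1$ elements.
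\end{thm}

A reduction of $I$ is given by linear forms without common zeros on the fiber of the blow-up of $I$. On a surface this fiber is a curve, whose degree and number of rational points can be arbitrarily large, so a direct count does not produce such forms. We show in (\ref{defect.prop}) that, for integrally closed $I$, the points of a hyperplane section are linearly independent, with a bounded number of exceptions. The cohomological argument is in the style of \cite[Sec.7]{Lip69}. A linear form can be given any values at independent points, so only the exceptions have to be counted. The lower bounds come from a smooth, linearly normal curve that contains every rational point of projective space (\ref{curve.exmp}).

\medskip
\noindent{\bf Conventions.} All rings are noetherian. For a vector space $V$ we write $\p(V):=\proj\operatorname{Sym}V$, so the elements of $V$ are the linear forms on $\p(V)$.

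\section{Reductions and fiber cones}

The facts about integral closure that we use can be found in \cite{HuS06}.

\begin{say}[Criteria for reductions]\label{crit.say}
Let $(R,m)$ be a local ring with residue field $k$ and $I\subset m$ an ideal with integral closure $\bar I$.

(\ref{crit.say}.1) An ideal $J\subset I$ is a reduction iff $I\subset\bar J$; see \cite[1.2.5]{HuS06}.

(\ref{crit.say}.2) An element $a\in R$ is in $\bar I$ iff $v(a)\geq v(I)$ for every minimal prime $P$ and every discrete valuation $v$ of the quotient field of $R/P$ that is non-negative on $R$ and positive on $m$; see \cite[6.8.3]{HuS06}. In particular $\bar I=\bigcap_N\overline{I+m^N}$.

(\ref{crit.say}.3) Set $V:=I/mI$ and
$$
Z(I):=\proj \textstyle{\bigoplus_{n\geq 0}} I^n/mI^n\subset\p(V).
$$
This is the closed fiber of the blow-up of $I$, and $\dim Z(I)\leq\dim R-1$. Elements $f_1,\dots,f_s\in I$ generate a reduction iff their images in $V$ have no common zeros on $Z(I)$; see \cite[8.2.4]{HuS06}.
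\end{say}

\begin{lem}\label{change.lem}
Let $(R,m)$ be a local ring. Then
\begin{enumerate}
\item $\nu(R)=\nu(\hat R)$,
\item $\nu(R)=\nu(R/\sqrt0)$ and
\item $\nu(R)\geq\nu(R/P)$ for every ideal $P\subset m$.
\end{enumerate}
\end{lem}

Proof. The $m$-primary ideals of $R$ and of $\hat R$ correspond to each other. This preserves $Z(I)\subset\p(V)$ and commutes with integral closure \cite[9.1.1]{HuS06}, giving (1). Integrally closed ideals contain $\sqrt0$ and integral dependence can be tested modulo $\sqrt0$, giving (2). For (3), the preimage of an integrally closed ideal is integrally closed and the image of a reduction is a reduction. \qed

\medskip
In the examples it is convenient to allow ideals that are not $m$-primary.

\begin{lem}\label{approx.lem}
Let $(R,m)$ be a complete, local domain with finite residue field and $0\neq I\subset m$ an integrally closed ideal. Then $\nu(R)\geq\nu(I)$.
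\end{lem}

Proof. Fix $s<\nu(I)$. For $g_1,\dots,g_s\in I$, the ideal $(g_1,\dots,g_s)+mI$ is not a reduction of $I$ by (\ref{crit.say}.3). Since $I/mI$ is finite, there are only finitely many such ideals. By (\ref{crit.say}.1--2) we get a finite set $S$ of valuations, positive on $m$, such that for any $g_1,\dots,g_s\in I$ there is a $v\in S$ with $v(g_i)>v(I)$ for every $i$.

Choose $a$ such that $v(m^a)>v(I)$ for every $v\in S$. The ideals $I_N:=\overline{I+m^N}$ decrease and their intersection is $I$. Since $R/I$ is complete, Chevalley's lemma gives an $N$ such that $I_N\subset I+m^a$.

Given $f_1,\dots,f_s\in I_N$, write $f_i=g_i+e_i$ where $g_i\in I$ and $e_i\in m^a$. For a suitable $v\in S$ we get that $v(f_i)>v(I)\geq v(I_N)$ for every $i$. So the $f_i$ do not generate a reduction of $I_N$. Thus $\nu(R)\geq\nu(I_N)>s$. \qed

\section{Linear forms over finite fields}

In this section $k=\ff_q$ and $V$ is a finite dimensional $k$-vector space.

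\begin{defn}[Defect]\label{defect.defn}
Let $c\geq 0$ be an integer. A closed subset $Z\subset\p(V)$ has {\it defect $\leq c$} if the following holds for every $f\in V\otimes\bar k$. Whenever $z_1,\dots,z_n$ are $\bar k$-points in $n$ different connected components of $Z_{\bar k}\cap(f=0)$, there are at least $n-c$ linearly independent ones among them.

For $c=0$ this is a variant of the notion of small schemes of \cite{EGHP06}.
\end{defn}

\begin{lem}\label{avoid.lem}
Let $W_1,\dots,W_n\subset\p(V)$ be nonempty, closed subsets. Assume that there are linearly independent points $w_i\in W_i(\bar k)$ for $i=1,\dots,r$. Then there is an $f\in V$ that vanishes identically
\begin{enumerate}
\item on none of $W_1,\dots,W_r$ and
\item on at most $(n-r)/(q-1)$ of $W_{r+1},\dots,W_n$.
\end{enumerate}
\end{lem}

Proof. Let $\Lambda_i\subset V^*$ be the annihilator of the space of those $f\in V$ that vanish on $W_i$. Then $\Lambda_i\neq 0$, and for $i\leq r$ the point $w_i$ is represented by a vector in $\Lambda_i\otimes\bar k$. So the map
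$$
\Lambda_1\otimes\cdots\otimes\Lambda_r\to\textstyle{\bigwedge^r}V^*
$$
is nonzero over $\bar k$, hence also over $k$. We can thus choose nonzero $\lambda_i\in\Lambda_i$ for every $i$ such that $\lambda_1,\dots,\lambda_r$ are part of a coordinate system on $V$.

Choose $f$ uniformly at random among the vectors all of whose coordinates are nonzero. Then (1) holds. For $i>r$, fixing all coordinates except one that appears in $\lambda_i$ shows that $\lambda_i(f)=0$ with probability $\leq 1/(q-1)$. Hence (2) holds for some choice. \qed

\begin{prop}\label{forms.prop}
Let $Z\subset\p(V)$ be a closed subset of dimension $\leq 1$ and of defect $\leq c$. Assume that either
\begin{enumerate}
\item $s=2$ and $c\leq q-2$, or
\item $s\geq 2$ and $q^{s-3}>(s-1)c$.
\end{enumerate}
Then there are $f_1,\dots,f_s\in V$ without common zeros on $Z$.
\end{prop}

Proof. Let $C_1,\dots,C_n$ be the 1-dimensional irreducible components of $Z$, with their reduced structure. They are geometrically reduced since $k$ is perfect. A general hyperplane over $\bar k$ meets $Z$ in $\sum_i\deg C_i$ distinct points, with $\deg C_i$ of them on $C_i$. By assumption, we get a linearly independent set after discarding at most $c$ of these points. The components all of whose points were discarded have total degree $\leq c$, so there are at most $c$ of them.

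Choose one of the remaining points on each of the other components and let $f_1$ be given by (\ref{avoid.lem}). Write
$$
Z\cap(f_1=0)=B\amalg\Sigma,
$$
where $B$ is the union of those $C_i$ on which $f_1$ vanishes and $\Sigma$ is a finite set of closed points. Then $\deg B\leq c$, and $B$ has at most $c/(q-1)$ irreducible components.

Next pick one $\bar k$-point over each point of $\Sigma$. These are isolated points of $Z_{\bar k}\cap(f_1=0)$, so at least $|\Sigma|-c$ of them are linearly independent. By (\ref{avoid.lem}) there is an $f_2\in V$ such that $\Sigma':=\Sigma\cap(f_2=0)$ has at most $c/(q-1)$ points. The common zeros of $f_1,f_2$ on $Z$ lie in $T_0:=B\cup\Sigma'$. In case (1) we have $c/(q-1)<1$, so $T_0$ is empty.

In case (2) set $t:=s-2$ and choose $g_1,\dots,g_t\in V$ independently and uniformly at random. Set
$$
T_j:=T_0\cap(g_1=\cdots=g_j=0),
$$
with its reduced structure. Let $d_j$ be the expected degree of its 1-dimensional part and $n_j$ the expected number of its isolated points. Thus $d_0,n_0\leq c$.

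The form $g_{j+1}$ vanishes on a given irreducible component of $T_j$ with probability $\leq 1/q$. If it does not vanish on a component of degree $e$ and dimension 1, then it has at most $e$ zeros there. Therefore
$$
d_{j+1}\leq d_j/q\qtq{and} n_{j+1}\leq n_j/q+d_j.
$$
By induction, $d_j\leq cq^{-j}$ and $n_j\leq c(1+jq)q^{-j}$. Hence
$$
d_t+n_t\leq c(2+tq)q^{-t}\leq c(t+1)q^{1-t}=c(s-1)q^{3-s}<1,
$$
so $T_t$ is empty for some choice of the $g_j$. Then $f_1,f_2,g_1,\dots,g_t$ have no common zeros on $Z$. \qed

\section{Surfaces and conductors}

\begin{defn}\label{c.defn}
Let $(R,m)$ be a complete, reduced, local ring of dimension 1 or 2. Its normalization $\bar R$ is finite over $R$. By \cite{Lip78} there is a proper, birational morphism $Y\to\spec\bar R$ with $Y$ regular, and we may assume that $Y$ dominates the blow-up of a given $m$-primary ideal. Set
$$
p(R):=\len_R H^1(Y,\oo_Y).
$$
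Two resolutions are dominated by a third one, obtained from each by blowing up closed points. So $p(R)$ does not depend on $Y$.

Let $\mathfrak c:=\{a\in R: a\bar R\subset R\}$ be the conductor. Let $b(R)$ be the smallest integer such that every $R$-submodule of $\bar R/\mathfrak c$ is generated by $b(R)$ elements.

To see that this is finite, note that $\bar R/\mathfrak c$ has dimension $\leq 1$. Let $T$ be its largest submodule of finite length, $Q$ the quotient and $x\in m$ a non-zerodivisor on $Q$. For a submodule $N\subset Q$, the length of $N/xN$ is the multiplicity of $N$ with respect to $x$, so it is at most the length of $Q/xQ$. Thus $b(R)\leq\len T+\len(Q/xQ)$.

If $R$ is normal of dimension 2 then $p(R)=p_g$ and $b(R)=0$.
\end{defn}

\begin{prop}\label{defect.prop}
Let $(R,m)$ be as in (\ref{c.defn}), with finite residue field $k$, and $I$ an integrally closed, $m$-primary ideal. Then $Z(I)$ has defect $\leq p(R)+b(R)$.
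\end{prop}

Proof. Set $p:=p(R)$, $b:=b(R)$ and $Z:=Z(I)$. Choose $Y$ such that $L:=I\oo_Y$ is invertible. Then $Y$ maps onto the blow-up of $I$, so its closed fiber $Y_0$ maps onto $Z$.

Set $I^+:=H^0(Y,L)\subset\bar R$. The valuations in (\ref{crit.say}.2) have centers on $Y$, hence $I^+\cap R=\bar I=I$. In particular $I^+\cap\mathfrak c\subset I$. Since $I^+/(I^+\cap\mathfrak c)$ is a submodule of $\bar R/\mathfrak c$, we get that
$$
\dim_k I^+/(I+mI^+)\leq b.
\eqno{(\ref{defect.prop}.1)}
$$

Let $f$ and $z_1,\dots,z_n$ be as in (\ref{defect.defn}). They are defined over a finite extension $k'/k$. Base change to the finite, \'etale, local $R$-algebra with residue field $k'$ preserves the regularity of $Y$, the length of $H^1(Y,\oo_Y)$ and (\ref{defect.prop}.1), and it replaces $Z$ by $Z_{k'}$. We may thus assume that $k'=k$. A connected $k$-scheme with a $k$-point is geometrically connected, so the $z_i$ lie in different connected components of $Z\cap(f=0)$.

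Lift $f$ to an element of $I$, view it as a section of $L$ and let $D\subset Y$ be its zero scheme. The connected components of $Y$ are integral. If $Y'$ is the union of those on which $f\neq 0$, then the sequence
$$
0\to\oo_{Y'}\stackrel{f}{\longrightarrow}L\to L|_D\to 0
$$
is exact. Since $H^1(Y',\oo_{Y'})$ is a direct summand of $H^1(Y,\oo_Y)$, we see that
$$
\len\operatorname{coker}\bigl[I^+\to H^0(D,L|_D)\bigr]\leq p.
\eqno{(\ref{defect.prop}.2)}
$$

Choose closed points $y_i\in Y_0$ over $z_i$. The set $D\cap Y_0$ is the preimage of $Z\cap(f=0)$, so the $y_i$ lie in different connected components of it. Since $D$ is proper over a complete local ring, they also lie in different connected components of $D$. Consider the evaluation map
$$
e:H^0(D,L|_D)\to\textstyle{\bigoplus_i}\,L\otimes k(y_i),
$$
whose target is killed by $m$. For each $i$ some element of $I$ generates $L$ at $y_i$. Multiplying it by the idempotent of the connected component of $y_i$ gives a section over $D$ that is nonzero at $y_i$ and zero at the other $y_j$. Thus the image of $e$ has $k$-dimension $\geq n$.

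By (\ref{defect.prop}.2) the image of $I^+$ has dimension $\geq n-p$, and then by (\ref{defect.prop}.1) the image of $I$ has dimension $\geq n-p-b$. An element of $I$ vanishes at $y_i$, as a section of $L$, iff its class in $I/mI$ vanishes at $z_i$. So at least $n-p-b$ of the $z_i$ are linearly independent. \qed

\medskip
Combining (\ref{crit.say}.3), (\ref{forms.prop}) and (\ref{defect.prop}) gives the upper bounds.

\begin{cor}\label{upper.cor}
Let $R$ be as in (\ref{c.defn}), with residue field $\ff_q$, and set $c:=p(R)+b(R)$.
\begin{enumerate}
\item If $c\leq q-2$ then $\nu(R)\leq 2$.
\item If $s\geq 2$ and $q^{s-3}>(s-1)c$ then $\nu(R)\leq s$. \qed
\end{enumerate}
\end{cor}

\begin{say}[Proof of Theorems \ref{reg.thm} and \ref{pg.thm}.1--2]\label{reg.pf}
By (\ref{change.lem}.1) we may assume in (\ref{pg.thm}) that $R$ is complete. Then $c=p_g$ in (\ref{upper.cor}). Since an $m$-primary ideal needs at least 2 generators, we get (\ref{pg.thm}.1--2).

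Let now $R$ be regular. It has unique factorization, so a nonzero, integrally closed ideal is either principal or of the form $aI$, where $I$ is $m$-primary and integrally closed. It is enough to find a 2-generated reduction of $I$. If the residue field is infinite, use \cite{NR54}. Otherwise (\ref{pg.thm}.1) applies since $p_g=0$. \qed
\end{say}

Let $R$ be regular of dimension 2. A {\it prime divisor} over its closed point is the valuation given by an exceptional curve $E\cong\p^1_K$ on an iterated blow-up of $\spec R$ at closed points. It is {\it dicritical} for a rational function $\phi$ if $\phi$ restricts to a nonconstant function on $E$. Its {\it degree} is the degree of the resulting map $E\to\p^1_K$.

\begin{cor}\label{dicrit.cor}
Let $R$ be a 2-dimensional, regular, local ring, $E_1,\dots,E_n$ distinct prime divisors over its closed point and $d_1,\dots,d_n$ positive integers. Then there is a rational function whose dicritical divisors are exactly the $E_i$, with degrees $d_i$.
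\end{cor}

Proof. Let $Y$ be an iterated blow-up that contains every $E_i$. Let $I_i$ be the simple, integrally closed ideal associated to $E_i$ and $I:=\prod_i I_i^{d_i}$. By Zariski's theory, $I$ is integrally closed and $I\oo_Y$ is invertible, of degree $d_i$ on $E_i$ and of degree 0 on the other exceptional curves; see \cite[Secs.18--21]{Lip69}. If $(f,g)$ is a reduction of $I$, then $\phi:=f/g$ is a morphism $Y\to\p^1_R$ such that $\phi^*\oo(1)\cong I\oo_Y$. A prime divisor that does not appear on $Y$ is centered at a closed point of $Y$, so it is not dicritical. \qed

\section{Curves through every rational point}

Smooth curves that contain all rational points of a projective space exist by \cite{Kat99, Poo04}. We need a linearly normal one whose genus is known. For $n=3$ the curves below are those of Tallini \cite{Tal61}, whose smoothness was studied in \cite{HK13}.

\begin{exmp}\label{curve.exmp}
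Set $k=\ff_q$ and fix $n\geq 3$. Write $\ff_{q^n}=k(\theta)$, choose a $k$-basis $b_1,\dots,b_n$ and let $A$ be the matrix of multiplication by $\theta$. For $x=(x_1,\dots,x_n)$ set $x^{(q)}:=(x_1^q,\dots,x_n^q)$. Let
$$
C_n\subset\p^{n-1}_k
$$
be defined by the maximal minors of the $3\times n$ matrix with rows $x$, $Ax$ and $x^{(q)}$. The first and last rows agree for $x\in k^n$, so $C_n$ contains every $k$-point.

\medskip
{\it Claim \ref{curve.exmp}.1.} $C_n$ is smooth of pure dimension 1.
\medskip

Proof. Over $\bar k$ use the coordinates $u_i:=\sum_j b_j^{q^i}x_j$ for $i\in\z/n$. The numbers $\theta_i:=\theta^{q^i}$ are distinct. After an invertible column operation, the columns of our matrix are
$$
c_i=\bigl(u_i,\ \theta_iu_i,\ u_{i-1}^q\bigr)^t.
$$
Let $C^\circ\subset (C_n)_{\bar k}$ be the complement of the $n$ coordinate points. The first two rows are independent there, so the affine cone over $C^\circ$ is isomorphic to the scheme of those $(u,\alpha,\beta)$ that satisfy $u\neq 0$ and
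$$
u_{i-1}^q=(\alpha+\beta\theta_i)u_i\qtq{for} i\in\z/n.
\eqno{(\ref{curve.exmp}.2)}
$$
If $u_i=0$ then $u_{i-1}=0$, hence all the $u_i$ and all the $\alpha+\beta\theta_i$ are nonzero. The Jacobian matrix of (\ref{curve.exmp}.2) with respect to $u$ is thus diagonal and invertible. So the cone is \'etale over the $(\alpha,\beta)$-plane and $C^\circ$ is a smooth curve.

The coordinate points lie on $C_n$. By cyclic relabeling it is enough to consider the origin of the chart $u_0=1$. The columns $c_0,c_1$ are independent there, so $C_n$ is locally defined by $\det(c_0,c_1,c_i)=0$ for $2\leq i\leq n-1$. These $n-2$ equations have independent linear terms $\pm(\theta_i-\theta_0)u_i$. \qed

\medskip
{\it Claim \ref{curve.exmp}.3.} $C_n$ is geometrically connected, and $\oo_{C_n}(1)$ is not generated by $n-1$ global sections.
\medskip

Proof. The ideal of minors has the expected codimension $n-2$, so the quotient ring is Cohen--Macaulay of dimension 2 by \cite{EN62}. Therefore $H^0(C_n,\oo_{C_n})=k$ and every section of $\oo_{C_n}(1)$ is a linear form. Any $n-1$ linear forms vanish at some $k$-point of $\p^{n-1}$, and this point is on $C_n$. \qed

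\medskip
{\it Claim \ref{curve.exmp}.4.} The genus of $C_n$ is $g_n=\tfrac12(n-2)(q+q^2+\cdots+q^{n-1})$.
\medskip

Proof. In (\ref{curve.exmp}.2) the $u_i$ are determined by $u_0,\alpha,\beta$, subject to the single equation
$$
u_0^{q^n-1}=\textstyle{\prod_{i=1}^n}(\alpha+\beta\theta_i)^{q^{n-i}}.
$$
Multiplying $u$ by $\lambda$ multiplies $(\alpha,\beta)$ by $\lambda^{q-1}$. Thus $(\alpha{:}\beta)$ makes $C^\circ$ a torsor under $\mu_{q^n-1}/\mu_{q-1}$ over the complement of $n$ points in $\p^1$. The degree $N=(q^n-1)/(q-1)$ is prime to $q$, so the cover is tame, and the Hurwitz formula says that $2-2g_n-n=N(2-n)$. \qed
\end{exmp}

The next result turns line bundles on exceptional curves into integrally closed ideals.

\begin{prop}\label{transfer.prop}
Let $(R,m)$ be a complete, local domain with finite residue field $k$ and $X\to\spec R$ a projective, birational morphism with $X$ normal. Let $C_0$ be an integral curve in the closed fiber and $\tau:C\to C_0$ its normalization. Let $M$ be a globally generated line bundle on $C$ that is not generated by $s$ global sections. Then $\nu(R)>s$.
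\end{prop}

Proof. Let $H$ be an ample line bundle on $X$. Since $X\to\spec R$ is birational, $H^{-1}$ has a nonzero section, so we can view $H$ as an ideal sheaf. After multiplying it by a nonzero element of $m$ that lies in the conductor of $R\subset\bar R=H^0(X,\oo_X)$, we may assume that
$$
A_j:=H^0(X,H^j)\subset m\qtq{for every} j\geq 1.
$$
The $A_j$ are integrally closed ideals of $R$ since $X$ is normal.

Let $\Delta_0\subset C$ be the conductor divisor of $\tau$, so $\tau_*\oo_C(-\Delta_0)\subset\oo_{C_0}$. Set $H_C:=\tau^*(H|_{C_0})$. For $j\gg 1$ the restriction map $A_j\to H^0(C_0,H^j|_{C_0})$ is surjective and $H_C^j\otimes M^{-1}(-\Delta_0)$ has a nonzero section. Thus $M\cong H_C^j(-\Delta)$ for some divisor $\Delta\geq\Delta_0$. Write $a|_C\in H^0(C,H_C^j)$ for the pull-back of $a\in A_j$ and set
$$
I:=\bigl\{a\in A_j: a|_C\in H^0\bigl(C,H_C^j(-\Delta)\bigr)\bigr\}.
$$
Since $\Delta\geq\Delta_0$, every section of $H_C^j(-\Delta)$ descends to $C_0$. So $I\to H^0(C,M)$ is surjective.

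\medskip
{\it Claim \ref{transfer.prop}.1.} Let $J\subset A_j$ be an ideal and $\Gamma$ an effective divisor on $C$ such that $a|_C$ vanishes on $\Gamma$ for every $a\in J$. Then the same holds for every $a\in\bar J$.
\medskip

Proof. Note that $\bar J\subset A_j$. An equation $a^e+a_1a^{e-1}+\cdots+a_e=0$ with $a_i\in J^i$ is an equation between sections of $H^{je}$. After pulling it back to $C$, the $i$th coefficient vanishes on $i\Gamma$. Comparing orders of vanishing at the points of $C$ gives the claim. \qed

\medskip
Taking $J=I$ and $\Gamma=\Delta$ shows that $I$ is integrally closed. Next let $J\subset I$ be generated by $s$ elements. Their images in $H^0(C,M)$ vanish at some closed point $z\in C$. By (\ref{transfer.prop}.1) for $\Gamma=\Delta+z$, so does the image of every element of $\bar J$. Since $M$ is globally generated, $\bar J\neq I$. Thus $\nu(I)>s$, and $\nu(R)>s$ by (\ref{approx.lem}). \qed

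\begin{say}[Proof of Theorem \ref{pg.thm}.3]\label{pg.pf}
Let $L$ be a line bundle on $C_n$ of degree $\geq 2g_n+1$. Let $R$ be the completion of $\bigoplus_{j\geq 0}H^0(C_n,L^j)$ at its vertex. It is normal with residue field $\ff_q$. Blowing up the vertex gives a resolution $X$ with exceptional curve $C_n$, and
$$
p_g=\textstyle{\sum_{j\geq 0}}\,h^1(C_n,L^j)=g_n.
$$
By (\ref{curve.exmp}.3) and (\ref{transfer.prop}), applied to $M=\oo_{C_n}(1)$, we get that $\nu(R)\geq n$. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{dim.thm}]\label{dim.pf}
By (\ref{change.lem}.1--2) we may assume that $R$ is complete and reduced. If $\dim R=0$ then $R$ is a field. If $\dim R$ is 1 or 2 then $\nu(R)$ is finite by (\ref{upper.cor}.2).

If $d:=\dim R\geq 3$ then, by (\ref{change.lem}.3), we may assume that $R$ is a complete domain. Let $X_1$ be the normalized blow-up of $m$. Its closed fiber is a divisor and its singular set is closed of codimension $\geq 2$. So there is a closed point $x$ of the closed fiber where $X_1$ is regular. Since $R$ is universally catenary, $\dim\oo_{x,X_1}=d$. Let $X$ be the blow-up of $X_1$ at $x$. It is normal and its closed fiber contains $\p^{d-1}_{k'}$, where $k':=k(x)$ is finite.

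Construct $C_n$ over $k'$. Since $k'$ is perfect, the function field of $C_n$ is generated by 2 elements. Thus $C_n$ is the normalization of a curve in $\p^2_{k'}\subset\p^{d-1}_{k'}$. Now (\ref{curve.exmp}.3) and (\ref{transfer.prop}) show that $\nu(R)\geq n$ for every $n\geq 3$. \qed
\end{say}

\section{Integrally closed modules}

\begin{defn}\label{mod.defn}
Let $R$ be a domain with quotient field $K$ and $M$ a torsion free, finite $R$-module. Following \cite{Ree87}, the {\it integral closure} of $M$ is the intersection of the modules $MW\subset M\otimes K$, where $W$ runs through the valuation rings between $R$ and $K$. A submodule $N\subset M$ is a {\it reduction} if it has the same integral closure as $M$.
\end{defn}

For rational singularities the exceptional curve is a tree of lines, and we can construct the generators one line at a time.

\begin{lem}\label{tree.lem}
Let $E$ be a connected, reduced, projective curve over a finite field $k$ whose irreducible components are smooth. Assume that $H^1(E,\oo_E)=0$. Then every globally generated vector bundle $F$ of rank $r$ on $E$ is generated by $r+1$ global sections.
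\end{lem}

Proof. Note that $H^1(D,\oo_D)=0$ for every subcurve $D\subset E$. Let $C_i$ be the irreducible components and $K_i:=H^0(C_i,\oo_{C_i})$. Conics over finite fields have points, so $C_i\cong\p^1_{K_i}$. Then $F|_{C_i}\cong\bigoplus_{l=1}^r\oo(a_l)$ with $a_l\geq 0$. Consider the $r\times(r+1)$ matrix whose $l$th row has $x^{a_l}$ in column $l$, $y^{a_l}$ in column $l+1$ and zeros elsewhere. Its maximal minors include a power of $x$ and a power of $y$. Thus $F|_{C_i}$ is generated by $r+1$ sections.

Order the components such that $[K_1:k]$ is minimal and every $D_j:=C_1\cup\cdots\cup C_j$ is connected. For $j\geq 2$ let $P_j$ be the scheme $D_{j-1}\cap C_j$. There is an exact sequence
$$
0\to H^0(D_j,\oo_{D_j})\to H^0(D_{j-1},\oo_{D_{j-1}})\oplus K_j\to H^0(P_j,\oo_{P_j})\to 0.
$$
Here $H^0(D_{j-1},\oo_{D_{j-1}})$ is a subfield of $K_1$, so the last term has $k$-dimension $<2[K_j:k]$. It is also a nonzero $K_j$-vector space. Hence $P_j$ is a single, reduced $K_j$-point.

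Assume that $r+1$ sections generating $F|_{D_{j-1}}$ are given, and choose $r+1$ sections generating $F|_{C_j}$. At $P_j$ we get two surjections $K_j^{r+1}\to F|_{P_j}$, and these differ by an element of $\operatorname{GL}_{r+1}(K_j)$. After applying it to the sections over $C_j$, they glue to sections that generate $F|_{D_j}$. We conclude by induction on $j$. \qed

\begin{say}[Proof of Theorem \ref{mod.thm}]\label{mod.pf}
Let $M$ be the module and $k$ the residue field. By blowing up closed points on a resolution, we get a resolution $\pi:Y\to\spec R$ such that $F:=\pi^*M/(\mbox{torsion})$ is locally free and the reduced closed fiber $E$ is a curve with smooth components. By rationality, $H^1(Y,\oo_Y)=0$; see \cite[1.2]{Lip69}. Every valuation ring $W$ as in (\ref{mod.defn}) has a center on $Y$. Therefore $H^0(Y,F)=M$, and a submodule of $M$ that generates $F$ is a reduction.

The fibers of $\pi$ have dimension $\leq 1$, so $H^1(Y,-)$ is right exact on coherent sheaves. In particular $H^1(E,\oo_E)=0$. Since $R$ is normal and $k$ is perfect, $E$ is geometrically connected and geometrically reduced. Thus $R\to H^0(E,\oo_E)=k$ is surjective, which gives that $H^1\bigl(Y,\oo_Y(-E)\bigr)=0$. As $F$ is globally generated, $H^1\bigl(Y,F(-E)\bigr)=0$ as well. Hence $M\to H^0(E,F|_E)$ is surjective.

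By (\ref{tree.lem}) there are $r+1$ elements of $M$ that generate $F$ along $E$. Every closed point of $Y$ is on $E$, so they generate $F$. \qed
\end{say}

\end{document}
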